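\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Symplectic properties of the gluing equations]{A short proof of the
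symplectic properties of the $\PGL(n,\C)$-gluing equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Zickert encoded the symplectic properties of the
$\PGL(n,\C)$-gluing equations of a triangulated $3$-manifold in a self-dual
chain complex. They computed its integral homology and the form on its middle
homology group. We derive their theorem from one elementary lemma about the
integral points of a simplex. We also confirm the description that they proposed
for the free part of the middle homology group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact, oriented $3$-manifold with an ideal triangulation.
Thurston's gluing equations~\cite{Th} have one variable $z_j$ per simplex, and
their solutions give representations of $\pi_1(M)$ in $\PGL(2,\C)$. Each of
them, like each of the accompanying cusp equations, reads
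\begin{equation}
\prod_j z_j^{a_j}(1-z_j)^{b_j}=\pm1 .
\end{equation}
Neumann and Zagier~\cite{NZ} found that the symplectic pairings of the exponent
vectors $(a,b)$ are governed by the intersection form of $\partial M$.
Neumann~\cite{Ne} sharpened this to a computation of the homology of a chain
complex.

Garoufalidis, Goerner and Zickert~\cite{GGZ} extended the equations to
$\PGL(n,\C)$, and Garoufalidis and Zickert~\cite{GZ} extended Neumann's theorem.
The proof in~\cite{GZ} has two separate combinatorial parts. The outer homology
groups are found with a calculus of quad and hexagon relations, which moves every
cycle into the $1$-skeleton. The form on the middle group is found by comparing
three cell decompositions of $\partial M$, and by invoking Neumann's analysis of
``near'' and ``far'' contributions.

Here both parts are replaced by Lemma~\ref{lem:diamond}. We slice the simplices
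parallel to their faces to get $n-1$ triangulated copies of $\partial M$. To each
edge of these surfaces we attach a signed sum of four integral points, its
\emph{diamond}. The lemma says three things. The differential of the complex
takes a corner of a triangle to the difference of the two adjacent diamonds. On a
sum of functions of the separate barycentric coordinates, the diamonds act as the
Cartan matrix. A function that vanishes on all diamonds is affine. The outer
homology then follows by linear algebra, and the form by Stokes' theorem. Beyond
this we need only standard algebraic topology. In particular, the case $n=2$ is
not assumed.

\section{Preliminaries and statement of results}

\subsection{Triangulations}

Fix $n\geq2$. Let $M$ be a compact, connected, oriented $3$-manifold, and let
$\widehat M$ be $M$ with each boundary component collapsed to a point. Let $\T$
be a triangulation of $\widehat M$ by ordered $3$-simplices whose faces are glued
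in pairs, such that the collapsed components are $0$-cells and each ordering
induces the orientation of $M$. Around any $0$-cell in the interior of $M$ we
remove a small ball. This changes none of $\widehat M$, $H_1(M)$ and
$H_1(\partial M)$, and it takes care of closed manifolds. The $0$-cells now
correspond to the components of $\partial M$, which are triangulated as their
links. No $1$-cell is glued to itself in reverse, since $M$ is a manifold.

We give $\partial M$ the boundary orientation, which is counterclockwise as seen
from the $0$-cells, and write $\iota$ for its intersection form. Throughout,
$\{i,j,k,l\}=\{0,1,2,3\}$. The triangle that cuts off vertex $i$ of a simplex has
its corners in the counterclockwise order $j,k,l$ exactly when the permutation
$ijkl$ is odd.

\subsection{The chain complex}

We recall the definitions from~\cite{GZ}, omitting the superscript $\mathfrak g$
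used there. Let $v_0,\dots,v_3$ be the standard basis of $\Z^4$, let
$\eps_{ij}=v_i+v_j$, and let
\[
\Delta_m=\{t\in\R^4\mid t_i\geq0,\ t_0+t_1+t_2+t_3=m\},\qquad
\Delta_m(\Z)=\Delta_m\cap\Z^4 .
\]
Identify each simplex $\Delta$ of $\T$ with $\Delta_n$. The images in
$\widehat M$ of the points $t\in\Delta_n(\Z)$ are the \emph{integral points} of
$\T$. We write $[t]$ for $t$, or for its image, when it occurs in a formal sum,
and we extend functions linearly to formal sums. Each $s\in\Delta_{n-2}(\Z)$
gives a \emph{subsimplex} $s+\Delta_2$, whose six edges $(s,\eps_{ij})$ have
midpoints $s+\eps_{ij}$. Let $e_1,\dots,e_{n-1}$ be the standard basis of
$\Z^{n-1}$, and put $e_0=e_n=0$. The complex is built from three free abelian
groups.
\begin{itemize}
\item $C_0$ has basis $x\otimes e_r$, where $x$ is a $0$-cell and
$1\leq r\leq n-1$. We also view an element as a family $g=(g_x)$ of functions on
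$\{0,\dots,n\}$ with $g_x(0)=g_x(n)=0$.
\item $C_1$ has as basis the integral points other than the $0$-cells, the latter
being read as zero. We also view an element as a function on the integral points
that vanishes at the $0$-cells.
\item $J=\bigoplus_\Delta J_\Delta$, where $J_\Delta$ is generated by the edges
of the subsimplices of $\Delta$, with relations
\begin{equation}\label{eq:relations}
(s,\eps_{ij})=(s,\eps_{kl}),\qquad (s,\eps_{ij})+(s,\eps_{ik})+(s,\eps_{il})=0 .
\end{equation}
\end{itemize}
The group $J$ carries a unimodular skew-symmetric form $\Omega$. Distinct
subsimplices are orthogonal, and $\Omega((s,\eps_{ij}),(s,\eps_{ik}))=1$ for
$ijkl$ odd.

For a function $f$ on the integral points of $\Delta$, and for $ijkl$ odd, put
\begin{align}
\beta_\Delta(f)&=\sum_{s,\eps}f(s+\eps)\,(s,\eps),\label{eq:beta}\\
\beta_\Delta^*(s,\eps_{ij})&=[s+\eps_{ik}]+[s+\eps_{jl}]-[s+\eps_{il}]-[s+\eps_{jk}].
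\label{eq:betastar}
\end{align}
These are adjoint:
\begin{equation}\label{eq:adjoint}
\Omega(\xi,\beta_\Delta(f))=f(\beta_\Delta^*\xi),\qquad \xi\in J_\Delta .
\end{equation}
Summing over the simplices gives $\beta\colon C_1\to J$ and
$\beta^*\colon J\to C_1$. If $x_i$ denotes the $0$-cell at vertex $i$ of the
simplex containing $t$, a second adjoint pair is given by
\begin{equation}\label{eq:alpha}
(\alpha g)(t)=\sum_{i=0}^3 g_{x_i}(t_i),\qquad
\alpha^*[t]=\sum_{i=0}^3x_i\otimes e_{t_i}.
\end{equation}
The complex $\J$, in degrees $5$ down to $1$, is
\begin{equation}
0\longrightarrow C_0\xrightarrow{\ \alpha\ }C_1\xrightarrow{\ \beta\ }J
\xrightarrow{\ \beta^*\ }C_1\xrightarrow{\ \alpha^*\ }C_0\longrightarrow0 .
\end{equation}
That it is a complex is reproved in Lemma~\ref{lem:complex}.
By~\eqref{eq:adjoint}, $\Omega$ descends to $H_3(\J)$.

\subsection{Statement of results}

Let $A$ be the Cartan matrix of $\mathfrak{sl}(n,\C)$, so that $\det A=n$. If $g$
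is a function on $\{0,\dots,n\}$ with $g(0)=g(n)=0$, then
\[
(Ag)(r)=2g(r)-g(r-1)-g(r+1),\qquad 1\leq r\leq n-1 .
\]
Let $h=\frac12\rank H_1(\partial M)$.

\begin{theorem}[{Garoufalidis--Zickert~\cite[Thm.~2.8]{GZ}}]\label{thm:main}
We have
\begin{equation}
\begin{gathered}
H_5(\J)=0,\qquad H_4(\J)\cong\Z/n\Z,\qquad
H_3(\J)\cong K\oplus H^1(\widehat M;\Z/n\Z),\\
H_2(\J)\cong H_1(\widehat M;\Z/n\Z),\qquad H_1(\J)\cong\Z/n\Z,
\end{gathered}
\end{equation}
where $K$ has index $n^h$ in $H_1(\partial M;\Z^{n-1})$. There is a map
$\delta\colon H_1(\partial M;\Z^{n-1})\to H_3(\J)$ which becomes an isomorphism
after tensoring with $\Z[1/n]$, and which satisfies
\begin{equation}\label{eq:form}
\Omega\big(\delta(\lambda\otimes e_r),\delta(\mu\otimes e_{r'})\big)
=\iota(\lambda,\mu)\,A_{rr'} .
\end{equation}
\end{theorem}

We check in Section~\ref{sec:cusp} that $\delta$ is the map given by the cusp
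equations, called $\delta'$ in~\cite{GZ}. The subgroup $K$ is the image of the
adjoint of $\delta$. The following description of it was proposed
in~\cite[Rem.~2.9]{GZ}.

\begin{theorem}\label{thm:K}
Map $\Z^{n-1}$ onto $\Z^{n-1}/A\Z^{n-1}\cong\Z/n\Z$ by $e_r\mapsto r$. Then
\[
K=\Ker\big(H_1(\partial M;\Z^{n-1})\to H_1(M;\Z/n\Z)\big).
\]
\end{theorem}

A gluing or cusp equation has an exponent vector in $J$
(Section~\ref{sec:cusp}). The theorem gives their symplectic properties.

\begin{corollary}[{\cite[Cor.~2.10, 2.11]{GZ}}]\label{cor:equations}
The exponent vector of a gluing equation is $\Omega$-orthogonal to those of all
gluing and cusp equations. Those of the cusp equations pair as
in~\eqref{eq:form}. The vectors of the gluing equations span a group of rank
$\rank C_1-(n-1)N_0$, where $N_0$ is the number of $0$-cells.
\end{corollary}

\subsection{A comment on earlier work}

For $n=2$ both theorems are due to Neumann~\cite{Ne}. Other treatments of the
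symplectic relations in that case are in~\cite{Ch,DV,MP}. The statement about the
form was proved for $n=3$ by Bergeron, Falbel and Guilloux~\cite{BFG}. For all
$n$ it was conjectured by Dimofte, Gabella and Goncharov~\cite{DGG}, and
Guilloux~\cite{Gu} obtained it, independently of~\cite{GZ}, by extending the
method of~\cite{BFG}.

Several of our ingredients are borrowed. Reading peripheral holonomy from paths
in slices is an idea of~\cite{DGG}. Diamonds are, up to sign, the exponent
vectors of the diamond coordinates of~\cite{GTZ,GGZ}, and
Lemma~\ref{lem:diamond}(i) is an additive form of the relation between those
coordinates and the shape parameters. Some diamonds also occur in the map
$\delta_0'$ of~\cite[Sec.~8]{GZ}. The functions $f_\Delta$ below are an additive
version of Zickert's enhanced Ptolemy coordinates~\cite{Zi}. The duality argument
and the rank count follow~\cite{Ne,GZ}. Our contribution is the proofs of
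Propositions~\ref{prop:outer} and~\ref{prop:form}, and of Theorem~\ref{thm:K},
for which we know no earlier proof when $n>2$.

\section{Slices and diamonds}

\subsection{The level surfaces}

A \emph{slice} of a simplex at \emph{level} $r\in\{1,\dots,n-1\}$ is one of the
four sets $\{t_i=r\}$. Projection from vertex $i$ identifies it affinely with a
triangle of $\partial M$. The face pairings therefore assemble the slices at
level $r$, taken as disjoint, into an oriented surface
$\Sigma_r\cong\partial M$. Let $\Sigma$ be the disjoint union of the $\Sigma_r$.
It has one component $\Sigma_{x,r}$ for each basis element $x\otimes e_r$ of
$C_0$.

The planes $t_j\in\Z$ cut the slices into small triangles, which triangulate
$\Sigma$. The words \emph{triangle}, \emph{edge} and \emph{vertex} of $\Sigma$
refer to this triangulation. For $ijkl$ odd, the triangles of the slice
$\{t_i=r\}$ are
\begin{align}
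&(s+\eps_{ij},\ s+\eps_{ik},\ s+\eps_{il}),&&s\in\Delta_{n-2}(\Z),\quad s_i=r-1,
\label{eq:up}\\
&(s+\eps_{kl},\ s+\eps_{lj},\ s+\eps_{jk}),&&s\in\Delta_{n-2}(\Z),\quad s_i=r.
\label{eq:down}
\end{align}
Both are listed counterclockwise, since the second kind differs from the first by
a half-turn. For a corner $a=s+\eps$ of such a triangle $T$, put
$(T,a)=(s,\eps)\in J_\Delta$. By~\eqref{eq:relations}, the three corners of a
triangle sum to zero.

\subsection{Diamonds}

Each edge of the slice $\{t_i=r\}$ belongs to exactly one triangle of the
kind~\eqref{eq:up}.

\begin{definition}
The \emph{diamond} of the unoriented edge $E=\{s+\eps_{ij},s+\eps_{ik}\}$ of this
slice is the formal sum
\begin{equation}\label{eq:diamond}
\Diamond E=[s+\eps_{ij}]+[s+\eps_{ik}]-[s+2v_i]-[s+\eps_{jk}].
\end{equation}
\end{definition}

If $E$ lies in a face of the simplex, then $s_l=0$, so $\Diamond E$ lies in that
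face and is respected by the face pairing. Hence every edge of $\Sigma$ has a
well-defined diamond in $C_1$.

\begin{lemma}\label{lem:diamond}
Let $f$ be a function from $\Delta_n(\Z)$ to an abelian group.
\begin{enumerate}[(i)]
\item If a triangle $T$ has corners $a,b,c$ in counterclockwise order, then
\[
\beta_\Delta^*(T,a)=\Diamond(ab)-\Diamond(ca).
\]
\item If $f(t)=\sum_m g_m(t_m)$ and $E$ is an edge of the slice $\{t_i=r\}$, then
\[
f(\Diamond E)=2g_i(r)-g_i(r-1)-g_i(r+1).
\]
\item If $f$ vanishes on all diamonds, then $f(w+v_j)-f(w+v_i)$ does not depend
on $w\in\Delta_{n-1}(\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $[t]$ as the monomial $y^t=y_0^{t_0}y_1^{t_1}y_2^{t_2}y_3^{t_3}$. Then
\eqref{eq:betastar} and~\eqref{eq:diamond} become
\[
\beta_\Delta^*(s,\eps_{ij})=y^s(y_i-y_j)(y_k-y_l),\qquad
\Diamond E=y^s(y_i-y_j)(y_k-y_i).
\]
After permuting $j,k,l$ cyclically, $(a,b,c)$ is the triple~\eqref{eq:up}
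or~\eqref{eq:down}. In both cases $(T,a)=(s,\eps_{ij})$. The difference
$\Diamond(ab)-\Diamond(ca)$ is $y^s(y_i-y_j)$ times, respectively,
\[
(y_k-y_i)-(y_l-y_i)\qquad\text{or}\qquad
\frac{y_l}{y_i}(y_k-y_i)-\frac{y_k}{y_i}(y_l-y_i),
\]
and both equal $y_k-y_l$.

(ii) For $m\neq i$, the two positive points in~\eqref{eq:diamond} have the same
pair of $m$th coordinates as the two negative ones. The $i$th coordinates are
$r,r$ and $r+1,r-1$.

(iii) Call the difference $d_{ij}(w)$. The vanishing of $f$
on~\eqref{eq:diamond} says that $d_{ij}(s+v_i)=d_{ij}(s+v_k)$, for all
$s\in\Delta_{n-2}(\Z)$ and $k\neq i,j$. Since $d_{ij}=-d_{ji}$, we also have
$d_{ij}(s+v_j)=d_{ij}(s+v_k)$. So $d_{ij}$ is constant on each set
$\{s+v_0,\dots,s+v_3\}$, and these sets connect $\Delta_{n-1}(\Z)$.
\end{proof}

\subsection{Definition of $\delta$}\label{sub:delta}

Let $\theta$ be a cellular $1$-cocycle on $\Sigma$. On each slice choose a
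\emph{potential}, that is, a function $u$ on its integral points with
$du=\theta$. Define
\begin{equation}\label{eq:delta}
\delta(\theta)=\sum_\Delta\delta_\Delta(\theta)\in J,\qquad
\delta_\Delta(\theta)=\sum_{T\subset\Delta}\ \sum_{a\in T}u(a)\,(T,a).
\end{equation}
The inner sum depends only on $\theta|_T$, because the corners of $T$ sum to
zero. We need two formulas for $\delta_\Delta$.

First, let $u_i$ be the function on the integral points of $\Delta$ that equals
the potential on each slice $\{t_i=r\}$ and is zero where $t_i\in\{0,n\}$. Each
pair $(s,\eps)$ whose midpoint lies in $\{t_i=r\}$ labels exactly one corner in
that slice: a corner of~\eqref{eq:up} if $\eps_i=1$, and of~\eqref{eq:down} if
$\eps_i=0$. Comparing with~\eqref{eq:beta} gives
\begin{equation}\label{eq:local}
\delta_\Delta(\theta)=\beta_\Delta(f_\Delta),\qquad f_\Delta=u_0+u_1+u_2+u_3 .
\end{equation}

Second, by Lemma~\ref{lem:diamond}(i), $\beta^*_\Delta$ takes the inner sum
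in~\eqref{eq:delta} to $-\sum\theta(E)\Diamond E$, summed over the
counterclockwise edges $E$ of $T$. The edges interior to a slice cancel, so
\begin{equation}\label{eq:boundary}
\beta_\Delta^*\delta_\Delta(\theta)
=-\sum_{S}\ \sum_{E\subset\partial S}\theta(E)\,\Diamond E ,
\end{equation}
where $S$ runs over the slices of $\Delta$ and $\partial S$ is oriented
counterclockwise.

\begin{lemma}\label{lem:complex}
$\J$ is a chain complex, and $\delta$ induces a map $H^1(\Sigma)\to H_3(\J)$.
\end{lemma}

\begin{proof}
When~\eqref{eq:boundary} is summed over $\Delta$, each edge occurs twice with
opposite orientations. Hence $\beta^*\delta(\theta)=0$. If $u$ is a function on
the vertices of $\Sigma$ and $\theta=du$, the $f_\Delta$ agree under the face
pairings. They define $f\in C_1$ with $\delta(du)=\beta(f)$. If $u$ is the
indicator function of a vertex, $f$ is the underlying integral point, and every
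basis element of $C_1$ arises in this way. So $\beta^*\beta=0$. If $u$ is the
indicator function of $\Sigma_{x,r}$, then $du=0$ and $f=\alpha(x\otimes e_r)$.
So $\beta\alpha=0$, and dually $\alpha^*\beta^*=0$.
\end{proof}

We identify $H_1(\partial M;\Z^{n-1})=H_1(\Sigma)$ with $H^1(\Sigma)$ by
Poincar\'e duality. Thus $\lambda\otimes e_r$ is the curve $\lambda$ drawn in
$\Sigma_r$, and it corresponds to the cocycle $\iota(\lambda,\cdot)$, whose
potential rises by $1$ from the right of $\lambda$ to its left. The cup product
then corresponds to $\iota$. This defines the map $\delta$ of
Theorem~\ref{thm:main}.

\section{The outer homology groups}

\subsection{Computation of $H_1(\J)$ and $H_2(\J)$}

\begin{proposition}\label{prop:outer}
$H_1(\J)\cong\Z/n\Z$ and $H_2(\J)\cong H_1(\widehat M;\Z/n\Z)$.
\end{proposition}

\begin{proof}
Let $G=\Q/\Z$, and let $G_n\cong\Z/n\Z$ be its $n$-torsion subgroup. Let
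$Z\subset\Hom(C_1,G)$ consist of the functions that vanish on $\Img\beta^*$. The
transpose of $\alpha^*$ is a map $\alpha\colon\Hom(C_0,G)\to Z$, again given
by~\eqref{eq:alpha}. As $\Hom(\cdot,G)$ is exact, its kernel is $\Hom(H_1(\J),G)$
and its cokernel is $\Hom(H_2(\J),G)$.

Let $f\in Z$. By Lemma~\ref{lem:diamond}(i), $f(\Diamond E)$ is the same for the
three edges of any triangle. So it depends only on the component $\Sigma_{x,r}$
that contains $E$. Call this value $(Df)_x(r)$. We obtain a map
$D\colon Z\to\Hom(C_0,G)$, and Lemma~\ref{lem:diamond}(ii) says that
\[
D\circ\alpha=A,
\]
where $A$ acts on each $g_x$. This map is onto, because $G$ is divisible and
$\det A\neq0$. Thus $Z=\Img\alpha+\Ker D$ and $\alpha^{-1}(\Ker D)=\Ker A$.
Hence $\alpha$ has the same kernel and cokernel as its restriction
\begin{equation}\label{eq:restriction}
\alpha\colon\Ker A\longrightarrow\Ker D .
\end{equation}

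The elements of $\Ker A$ are the families $g_x(r)=rc_x$ with $nc_x=0$. So
$\Ker A$ is the group $C^0(\T;G_n)$ of cellular $0$-cochains.

By Lemma~\ref{lem:diamond}(i), $\Ker D$ consists of all functions in
$\Hom(C_1,G)$ that vanish on every diamond. For such an $f$,
Lemma~\ref{lem:diamond}(iii) gives constants $c_{ij}=f(w+v_j)-f(w+v_i)$ on each
simplex. They satisfy
\[
c_{ij}+c_{jk}=c_{ik},\qquad nc_{ij}=f(nv_j)-f(nv_i)=0 ,
\]
and $c_{ij}=f((n-1)v_i+v_j)$ depends only on the oriented $1$-cell $ij$. So $c$
is a cellular $1$-cocycle with values in $G_n$, and $f(t)=\sum_jt_jc_{ij}$ for
any $i$, where $c_{ii}=0$. Conversely, for any such cocycle this formula is
independent of $i$. It therefore respects the face pairings and vanishes at the
$0$-cells, and being linear in $t$ it vanishes on diamonds. Hence
$\Ker D=Z^1(\T;G_n)$.

The map~\eqref{eq:restriction} takes $(c_x)$ to $f(t)=\sum_it_ic_{x_i}$, for
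which $c_{ij}=c_{x_j}-c_{x_i}$. It is thus the cellular coboundary, and
\begin{equation}\label{eq:duals}
\Hom(H_1(\J),G)\cong H^0(\widehat M;\Z/n\Z),\qquad
\Hom(H_2(\J),G)\cong H^1(\widehat M;\Z/n\Z).
\end{equation}
These groups are finite, so $H_1(\J)$ and $H_2(\J)$ are finite. Applying
$\Hom(\cdot,G)$ once more gives the result.
\end{proof}

\subsection{Computation of $H_4(\J)$ and $H_5(\J)$}\label{sub:duality}

The bases of $C_0$ and $C_1$ and the form $\Omega$ identify $\J$ with its dual
complex, up to the signs of the differentials. The universal coefficient theorem
gives exact sequences
\begin{equation}\label{eq:uct}
0\to\Ext(H_{m-1}(\J),\Z)\to H_{6-m}(\J)\to\Hom(H_m(\J),\Z)\to0 .
\end{equation}
For $m=1$ and $m=2$ they yield $H_5(\J)=0$ and $H_4(\J)\cong\Z/n\Z$.

\section{The middle homology group}

For $m=3$ the surjection in~\eqref{eq:uct} is $\xi\mapsto\Omega(\cdot,\xi)$.
Therefore $\Omega$ is unimodular on
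\[
L=H_3(\J)/\text{torsion},
\]
and by~\eqref{eq:duals} the torsion subgroup of $H_3(\J)$ is
\begin{equation}\label{eq:torsion}
\Ext(H_2(\J),\Z)\cong\Hom(H_2(\J),\Q/\Z)\cong H^1(\widehat M;\Z/n\Z).
\end{equation}

\subsection{Computation of the form}

For a cocycle $\theta$ on $\Sigma$, let $\theta_r$ be its restriction to
$\Sigma_r\cong\partial M$. Extending the potentials linearly over the triangles
turns $\theta_r$ into a closed, piecewise smooth $1$-form on $\partial M$, and
cup products are then integrals of wedge products. So~\eqref{eq:form} is
equivalent to the following.

\begin{proposition}\label{prop:form}
For all cocycles $\theta$ and $\theta'$ on $\Sigma$,
\[
\Omega\big(\delta(\theta),\delta(\theta')\big)
=\sum_{r,r'}A_{rr'}\int_{\partial M}\theta_r\wedge\theta'_{r'} .
\]
\end{proposition}

\begin{proof}
Choose potentials $u'$ for $\theta'$, and let $f'_\Delta$ be the functions they
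define in~\eqref{eq:local}. Orient each $1$-cell $B$ of the triangulation of
$\partial M$ by links. Its copy $B_r$ in $\Sigma_r$ is a side along which slices
are glued. The potentials on the right and on the left of $B_r$ have the same
differential along $B_r$. Their difference, right minus left, is therefore a
constant $g_B(r)$. Put $g_B(0)=g_B(n)=0$. On each triangle $S$ of $\partial M$ we
have $\theta_r\wedge\theta'_{r'}=-d(u'\theta_r)$, with $u'$ the potential at
level $r'$. Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_{\partial M}\theta_r\wedge\theta'_{r'}
=-\sum_S\int_{\partial S}u'\,\theta_r=\sum_B\theta(B_r)\,g_B(r').
\end{equation}

The $1$-cell $B$ lies in a face $F$ of $\T$, near a vertex $i$ of $F$. Let $f'_+$
and $f'_-$ be the restrictions to $F$ of the functions $f'_\Delta$ on the right
and on the left of $B$. In $f'_\Delta=\sum_mu'_m$, the term of the vertex
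opposite $F$ vanishes on $F$. Each of the other three terms jumps across $F$ by
an amount that depends only on $t_m$. So $f'_+-f'_-=\sum_mg_m(t_m)$ with
$g_i=g_B$, and Lemma~\ref{lem:diamond}(ii) gives
\[
f'_+(\Diamond E)-f'_-(\Diamond E)=(Ag_B)(r)\qquad
\text{for every edge }E\subset B_r .
\]
Using \eqref{eq:local}, \eqref{eq:adjoint} and~\eqref{eq:boundary}, we conclude
that
\begin{align*}
\Omega\big(\delta(\theta),\delta(\theta')\big)
&=\sum_\Delta f'_\Delta\big(\beta^*_\Delta\delta_\Delta(\theta)\big)
=\sum_{B,r}\ \sum_{E\subset B_r}\theta(E)
\big(f'_+(\Diamond E)-f'_-(\Diamond E)\big)\\
&=\sum_{B,r}\theta(B_r)\,(Ag_B)(r).
\end{align*}
Now compare with~\eqref{eq:stokes}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $N_d$ be the number of $d$-cells of $\T$, so that $N_2=2N_3$. The outer
homology groups are finite, so $\rank L=\rank J-2\rank C_1+2\rank C_0$. Counting
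subsimplices and integral points gives
\begin{align*}
\rank L&=2\tbinom{n+1}{3}N_3
-2\Big((n-1)N_1+\tbinom{n-1}{2}N_2+\tbinom{n-1}{3}N_3\Big)+2(n-1)N_0\\
&=2(n-1)(N_0-N_1+N_3).
\end{align*}
Since $2N_0-2h=\chi(\partial M)=2N_1-6N_3+4N_3$, this equals $2h(n-1)$, which is
the rank of $H^1(\Sigma)$.

Choose bases, and let $P$ be the square matrix of
$\delta\colon H^1(\Sigma)\to L$. By Proposition~\ref{prop:form},
$P^T\Omega P=\iota\otimes A$. Both $\Omega$ and $\iota$ are unimodular, so
$(\det P)^2=(\det A)^{2h}$, that is, $|\det P|=n^h$. As the
torsion~\eqref{eq:torsion} is killed by $n$, the map $\delta$ into $H_3(\J)$
becomes an isomorphism over $\Z[1/n]$. Its adjoint
\begin{equation}\label{eq:gamma}
\gamma\colon L\to H_1(\Sigma)=H_1(\partial M;\Z^{n-1}),\qquad
\theta(\gamma\xi)=\Omega(\delta(\theta),\xi)\quad\text{for }\theta\in H^1(\Sigma),
\end{equation}
has matrix $P^T\Omega$. It thus maps $L$ isomorphically onto a subgroup $K$ of
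index $n^h$. Together with Proposition~\ref{prop:outer},
Section~\ref{sub:duality} and~\eqref{eq:torsion}, this proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:K}}

Let $K'$ be the kernel in the statement. It is the preimage of
\[
W=\Ker\big(H_1(\partial M;\Z/n\Z)\to H_1(M;\Z/n\Z)\big)
\]
under a surjection. The image of $H^1(M;\Z/n\Z)$ in $H^1(\partial M;\Z/n\Z)$ is
the annihilator of $W$, and by Poincar\'e--Lefschetz duality it is also
isomorphic to $W$. Hence $|W|^2=n^{2h}$, and $K'$ has index $n^h$. It suffices to
show that $K\subset K'$.

Let $\zeta\in H^1(M;\Z/n\Z)$. Represent it by a singular cocycle on the
complement of the $0$-cells in $\widehat M$, which is homotopy equivalent to $M$.
The natural map of $\Sigma_r$ to this complement is homotopic to the inclusion of
$\partial M$. So the cocycle $\bar\theta$ that takes an edge $E$ of $\Sigma_r$ to
$r\zeta(E)$ represents $r\zeta|_{\partial M}$ on $\Sigma_r$. On a simplex
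$\Delta$ with its vertices removed we have $\zeta=d\phi$ for some function
$\phi$, and $r\phi$ is a potential for $\bar\theta$ on each slice at level $r$.
Section~\ref{sub:delta} applies equally with coefficients in $\Z/n\Z$, and at
every non-vertex integral point
\[
f_\Delta(t)=(t_0+t_1+t_2+t_3)\,\phi(t)=n\phi(t)=0 .
\]
So $\delta(\bar\theta)=0$ by~\eqref{eq:local}. Lift the class of $\bar\theta$ to
the class of an integral cocycle $\theta$. Then $\delta(\theta)\in nJ+\Img\beta$,
so $\theta(\gamma\xi)\equiv0\pmod n$ for all $\xi\in L$ by~\eqref{eq:gamma}. In
other words, $\zeta$ vanishes on the image of $K$ in $H_1(M;\Z/n\Z)$. As $\zeta$
was arbitrary, this image is zero.\qed

\section{Cusp equations and rank}\label{sec:cusp}

\subsection{The exponent vectors}

The variables of the $\PGL(n,\C)$-gluing equations~\cite{GGZ} are shape
parameters, one for each edge $(s,\eps)$ of each subsimplex. Opposite edges have
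equal parameters, and the three parameters of a subsimplex have product $-1$. Up
to sign, a monomial in them is thus given by an \emph{exponent vector} in $J$.
The gluing equation of an integral point $p$ is the product over all edges with
midpoint $p$, so its exponent vector is $\beta(p)$.

The cusp equation of $\lambda\otimes e_r$ is defined as follows
(see~\cite[Sec.~8]{GZ}). Write $\lambda$ as a sequence of arcs in the triangles
of $\partial M$, each of which either cuts off a corner or runs along a side. An
arc of the first kind contributes the shape parameter at that corner of the slice
at level $r$. An arc of the second kind contributes, up to sign, all the shape
parameters of the slice at the integral points interior to that side. The
exponent is $+1$ if the points lie to the left of the arc, and $-1$ if they lie
to the right.

Draw $\lambda$ in $\Sigma_r$ so that it passes closely around these points. It
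becomes a sequence of short arcs, each cutting off a corner $a$ of a triangle
$T$, and these are exactly the corners just listed. On $T$, the dual cocycle has
as a potential the sum, over the arcs in $T$, of $\pm$ the indicator function of
$a$. The sign is $+$ when $a$ is on the left. By~\eqref{eq:delta},
$\delta(\lambda\otimes e_r)$ is represented by $\sum\pm(T,a)$, which is the
exponent vector of the cusp equation.

\subsection{Proof of Corollary~\ref{cor:equations}}

All the exponent vectors lie in $\Ker\beta^*$ by Lemma~\ref{lem:complex}, and
$\Ker\beta^*$ is orthogonal to $\Img\beta$ by~\eqref{eq:adjoint}. The cusp
vectors pair according to~\eqref{eq:form}. Finally, $H_5(\J)=0$ and $H_4(\J)$ is
finite, so $\Ker\beta$ has rank $\rank C_0=(n-1)N_0$.\qed

\end{document}
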